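\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{pf}{\par\noindent{\bf Proof:} }{\hfill$\Box$\par\medskip}
\newcommand{\head}[1]{\par\medskip\centerline{\bf #1}\par\nobreak\medskip}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Arf}{\operatorname{Arf}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\eps}{\varepsilon}

\title{\bf Spin Topological Quantum Field Theories\\
by Comparison of Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Beliakova's theorem that the $\mathfrak{sl}_2$
Reshetikhin--Turaev and Turaev--Viro models have spin refinements, the second
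being a product of two copies of the first. The refined operators of a
cobordism are the coefficients in an expansion of its unrefined operator with
a link of colour $r-2$ inserted. Their invariance and gluing properties follow
from the uniqueness of these coefficients.
\end{abstract}

\section{Introduction}

The subject of this note is the dependence of quantum invariants of
3-cobordisms on spin structures. For $r$ divisible by four, Blanchet
\cite{Bl}, Kirby--Melvin \cite{KM} and Turaev \cite{Tu} split the
Reshetikhin--Turaev invariant of a closed 3-manifold into invariants
$\tau(M,s)$, one for each spin structure $s$, by prescribing the parities of
the colours on a surgery link. Roberts \cite{R} split the Turaev--Viro
invariant into terms $Z(M,s,h)$, where $h\in H^1(M,\mathbb Z_2)$. Blanchet and
Masbaum \cite{BM} extended $\tau(M,s)$ to a topological quantum field theory
(TQFT) by the universal construction of \cite{BHMV}.

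Beliakova \cite{B} defined $\tau(M,s)$ and $Z(M,s,h)$ for cobordisms by
explicit formulas. Her main result is that these operators are topological
invariants and form TQFTs, that
\[
V_\Sigma=\bigoplus_\sigma V_{(\Sigma,\sigma)},\qquad
\tau(M)=\sum_s\tau(M,s),
\]
with an explicit value for $\dim V_{(\Sigma,\sigma)}$, and that
\[
Z(M,s,h)=\tau(M,s)\otimes\tau(-M,s+h).
\]
In \cite{B} each assertion has its own proof. Invariance rests on a spin Kirby
calculus for cobordisms. Gluing requires ribbon graph presentations of the
glued manifolds. The splitting requires a cancellation argument, and the
dimension a $6j$-symbol computation. The product formula is obtained by
repeating the proof of its unrefined version.

We prove all these assertions, for the same operators, from one identity. Let
$\tau(M,\gamma)$ be the unrefined operator of $M$ with a framed link $\gamma$
of colour $r-2$ inside. A spin structure $s$ gives $\gamma$ a sign
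$\eps_s(\gamma)$, and in section 3 we show that
\begin{equation}\label{intro}
\tau(M,\gamma)=\sum_s\eps_s(\gamma)\,\tau(M,s).
\end{equation}
The functions $\eps_s$ are linearly independent. Hence the invariance and the
gluing law of the left hand side pass to the coefficients. No Kirby move,
presentation of a glued manifold or $6j$-symbol has to be examined. In
section 4 the product formula is obtained by applying the unrefined one to the
exterior of the surgery link.

From quantum topology we quote the unrefined TQFT with its Verlinde formula
\cite{T}, and the unrefined product formula \cite{BD}. These results do not
involve spin structures, and they are the starting point of \cite{B} as well.

The special role of the colour $r-2$ is well known. It underlies the symmetry
principle of \cite{KM} and the spin modular categories of \cite{BBC}. Curves
of this colour are used to decompose $V_\Sigma$ in \cite{BHMV}, and the idea
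of computing the dimensions of the summands from traces of involutions comes
from \cite{BHMV} and \cite{AM}. For closed manifolds, the inverse
\eqref{inverse} of \eqref{intro} is, up to normalization, the fermion
condensation prescription of the physics literature \cite[(2.7)]{BGK}. The
closest rigorous work is that of Gr\"one and Runkel \cite{GR}, who also derive
a spin theory from an oriented one with line defects. They label a 1-skeleton
by a Frobenius algebra (in our case, after passing to super vector spaces),
prove independence of the skeleton, and then compare the result with the
surgery formula. Their construction is much more general than ours. The
contribution of this note is to start from \eqref{intro}, which can be read
off the surgery formula term by term and makes these steps unnecessary for the
theorem of \cite{B}.

\section{Initial data and notation}

Manifolds are compact and oriented, and (co)homology has coefficients in
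$\mathbb Z_2$. Fix a positive integer $r\equiv0\pmod4$ and a primitive $4r$-th
root of unity $A$. We use the $\mathfrak{sl}_2$ modular category with the
conventions of \cite{B}. Its colours $i\in I=\{0,\dots,r-2\}$ have dimensions
and twist coefficients
\[
\omega_i^2=(-1)^i\,\frac{A^{2i+2}-A^{-2i-2}}{A^2-A^{-2}},\qquad
q_i^2=(-1)^iA^{i^2+2i}.
\]
Choose $\omega$ with $\omega^2=\sum_i\omega_i^4$ and put
$\kappa=\omega^{-1}\sum_iq_i^2\omega_i^4$. A colouring of a 3-valent graph is
always admissible: at each vertex the three colours satisfy the triangle
inequalities and have an even sum, at most $2r-4$. Graphs may have circle
components. We write $\langle X_c\rangle$ for the invariant of a ribbon graph
$X\subset S^3$ with colouring $c$.

Put $\psi=r-2$. Since $A^{2r}=-1$ and $\psi/2$ is odd,
\begin{equation}\label{psi}
\omega_\psi^2=1,\qquad q_\psi^2=-1,\qquad q^2_{\psi-i}=(-1)^{i+1}q_i^2 .
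\end{equation}
The product $\psi\otimes i$ is the simple object $\psi-i$. The double braiding
therefore acts on it by the scalar $q^2_{\psi-i}/(q_\psi^2q_i^2)=(-1)^i$. In
other words:
\begin{equation}\label{cross}
\text{changing a crossing of colours $\psi$ and $i$ multiplies
$\langle\,\cdot\,\rangle$ by $(-1)^i$.}
\end{equation}
The letter $\gamma$ will denote a framed link, possibly empty, with all
components coloured by $\psi$.

\section{Spin Reshetikhin--Turaev TQFT}

We first state what is needed about the unrefined theory and about spin
structures. Then we prove \eqref{intro} and draw its consequences.

\subsection{Standard model}

A surface is parametrized if each component is identified with the boundary of
a standard handlebody. The handlebody of genus $g$ has a 3-valent spine $G^g$
with $g$ distinguished edges, whose removal leaves a tree. (The spine is a
circle for $g=1$ and is empty for $g=0$.) The meridians $b_1,\dots,b_g$ of
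these edges are part of a symplectic basis $a_i,b_i$ of the boundary. The
colourings $e$ of $G^g$ form a basis of the space $V_\Sigma$, and
$e_1,\dots,e_g$ denote the colours of the distinguished edges.

Let $M$ be a connected cobordism with parametrized bases $\partial_-M$ and
$\partial_+M$. Filling the bases with standard handlebodies and their mirror
images gives a closed manifold $\tilde M$ containing graphs $G^-$ and $G^+$.
Present $\tilde M$ by surgery on $L=L_1\cup\dots\cup L_m\subset S^3$, and push
a given link $\gamma\subset M$ off the surgery tori. The operator
$\tau(M,\gamma):V_{\partial_-M}\to V_{\partial_+M}$ has the matrix
\begin{equation}\label{tau}
\tau(M,\gamma)_{ee'}=\kappa^{\sgn L}\,\omega^{-m-1+\chi(\partial_+M)/2}\,
\omega_e\omega_{e'}\sum_{c\in I^m}\omega_c^2\,
\langle L_c\cup G^+_e\cup G^-_{e'}\cup\gamma\rangle .
\end{equation}
Here $\sgn L$ is the signature of the linking matrix,
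$\omega_c^2=\prod_i\omega^2_{c_i}$, and $\omega_e$ is the product of the
$\omega_{e_j}$ over the edges which have vertices. Vertices are normalized so
that theta graphs have value one. Disconnected surfaces and cobordisms are
treated by tensor products. We write $\tau(M)=\tau(M,\emptyset)$.

The following facts are proved in \cite[Chapter IV]{T}.
\begin{itemize}
\item[(T1)] The operator $\tau(M,\gamma)$ depends only on the pair
$(M,\gamma)$, up to homeomorphisms preserving the orientation and the
parametrizations.
\item[(T2)] Let $M$ be glued from $M_1$ and $M_2$ by an identification
$\partial_+M_1=\partial_-M_2$ of parametrized surfaces. For links
$\gamma_j\subset M_j$,
\[
\tau(M,\gamma_1\cup\gamma_2)=k\,\tau(M_2,\gamma_2)\,\tau(M_1,\gamma_1).
\]
The anomaly $k$ does not depend on $\gamma_1,\gamma_2$. It equals
$\kappa^{\sgn L-\sgn L'-\sgn L''}$, where $L',L''$ are surgery links for
$M_1,M_2$ and $L$ is the surgery link of the composed presentation.
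\item[(T3)] The cylinder over $\Sigma$ gives the identity of $V_\Sigma$. Read
as a cobordism from $\Sigma\sqcup-\Sigma$ to $\emptyset$, it gives a perfect
pairing of $V_\Sigma$ with $V_{-\Sigma}$.
\item[(T4)] (Verlinde formula.) For $g\ge1$ the number of colourings of $G^g$
with $e_1=i$ is $\sum_{a\in I}R_{ia}^2R_{0a}^{2-2g}$, where $R$ is the
symmetric orthogonal matrix
$R_{ia}=\sqrt{2/r}\,\sin\big(\pi(i+1)(a+1)/r\big)$.
\end{itemize}

\subsection{Spin structures as signs of links}

A spin structure $s$ on a 3-manifold $N$ is a first cohomology class of the
oriented frame bundle which is non-zero on the fibres. The set $\Spin(N)$ of
these classes is a non-empty affine space over $H^1(N)$. A framed knot
$\gamma$ lifts to a loop $\tilde\gamma$ in the frame bundle. Put
\[
\eps_s(\gamma)=-(-1)^{s(\tilde\gamma)},
\]
and define $\eps_s$ on links as the product over the components. An unknot
with framing $n$ in a ball has sign $(-1)^n$, and
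\begin{equation}\label{affine}
\eps_{s+h}(\gamma)=(-1)^{h(\gamma)}\eps_s(\gamma),\qquad h\in H^1(N).
\end{equation}

Spin structures $\sigma$ on a closed surface $\Sigma$ are the same as those on
$\Sigma\times[0,1]$. They correspond to quadratic forms $q_\sigma$ on
$H_1(\Sigma)$, see \cite{Jo}. A simple closed curve $\gamma\subset\Sigma$,
always framed by the surface, has sign $(-1)^{q_\sigma(\gamma)}$. This sign is
$1$ exactly when $\sigma$ is bounding on $\gamma$, that is, extends over a
2-handle attached along $\gamma$.

\begin{lemma}\label{unique}
Let $F_s$, $s\in\Spin(N)$, be vectors in a complex vector space, and put
$F(\gamma)=\sum_s\eps_s(\gamma)F_s$. Then the function $F$ determines its
coefficients $F_s$. Namely, if $\gamma_x$ is any framed link in the class
$x$, then
\[
F_s=\frac1{|H_1(N)|}\sum_{x\in H_1(N)}\eps_s(\gamma_x)F(\gamma_x).
\]
\end{lemma}

\begin{pf}
By \eqref{affine}, the coefficient of $F_{s+h}$ on the right is the mean value
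of $(-1)^{h(x)}$. This is $1$ for $h=0$ and $0$ otherwise.
\end{pf}

Let $X_c\subset S^3$ be a coloured 3-valent ribbon graph. The sum of the
colours at each vertex is even, so the odd coloured edges form a cycle $z(c)$
modulo two. Thus every colouring defines a spin structure
\[
s(c)=s_0+\lk(\,\cdot\,,z(c))
\]
on the exterior of $X$, where $s_0$ is the spin structure of $S^3$. The
0-framed meridian of an edge of colour $i$ has sign $(-1)^i$ for $s(c)$.

\begin{lemma}\label{remove}
For every link $\gamma$ in the exterior of $X$,
\[
\langle X_c\cup\gamma\rangle=\eps_{s(c)}(\gamma)\,\langle X_c\rangle .
\]
\end{lemma}

\begin{pf}
Since $\psi$ is even, we can remove the components of $\gamma$ one at a time,
counting the others as part of $X$. So let $\gamma$ be a knot. Change
crossings until it is unknotted and lies above $X$. By \eqref{cross} this
produces the factor $(-1)^{\lk(\gamma,z(c))}$. If the resulting unknot has
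framing $n$, it contributes $(-1)^n$ by \eqref{psi}. Crossing changes preserve
the homotopy class of $\tilde\gamma$ in the frame bundle of $S^3$, so
$(-1)^n=\eps_{s_0}(\gamma)$. Now use \eqref{affine}.
\end{pf}

\subsection{Spin model}

\head{Definition and invariance}

Keep the notation of \eqref{tau}, and let $m_i$ be the meridian of $L_i$. Given
$s\in\Spin(M)$, call a colouring $e$ of $G^\pm$ {\it special} for $s$ if
$(-1)^{e_i}=\eps_s(b_i)$ for all distinguished edges. For special $e,e'$,
define $\tau(M,s)_{ee'}$ by \eqref{tau} with $\gamma=\emptyset$ and with the
sum restricted by
\begin{equation}\label{parity}
(-1)^{c_i}=\eps_s(m_i),\qquad 1\le i\le m .
\end{equation}
The components with $\eps_s(m_i)=-1$ form the characteristic sublink of $s$,
so this is the definition given in \cite{B}. We set the remaining matrix
entries equal to zero, and take tensor products if $M$ is disconnected.

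\begin{theorem}\label{main}
For every link $\gamma\subset M$,
\begin{equation}\label{expansion}
\tau(M,\gamma)=\sum_{s\in\Spin(M)}\eps_s(\gamma)\,\tau(M,s).
\end{equation}
Consequently
\begin{equation}\label{inverse}
\tau(M,s)=\frac1{|H_1(M)|}\sum_{x\in H_1(M)}\eps_s(\gamma_x)\,\tau(M,\gamma_x),
\end{equation}
and $\tau(M,s)$ depends only on the spin homeomorphism class of the
parametrized cobordism $(M,s)$.
\end{theorem}

\begin{pf}
We may assume $M$ connected. Let $E\subset S^3$ be the exterior of $L$ and of
the handlebodies around $G^\pm$. Then $M$ is obtained from $E$ by attaching
2-handles along the framing curves $l_i$ of the $L_i$, and then 3-handles. By
(T1) we may assume $\gamma\subset E$.

For $t\in\Spin(E)$, let $T_t$ be the matrix made of those terms of the formula
\eqref{tau} for $\tau(M)$ whose colouring satisfies $s(c,e,e')=t$. By
Lemma~\ref{remove},
\begin{equation}\label{ext}
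\tau(M,\gamma)=\sum_{t\in\Spin(E)}\eps_t(\gamma)\,T_t
\qquad\text{for all }\gamma\subset E .
\end{equation}
In $M$ the curve $l_i$ is a 0-framed unknot, bounding a disc disjoint from
$\gamma$. Hence $\tau(M,\gamma\cup l_i)=\tau(M,\gamma)$ by (T1) and
\eqref{psi}. Expand both sides by \eqref{ext} and apply Lemma~\ref{unique} to
$E$. This gives $\eps_t(l_i)T_t=T_t$. So $T_t=0$ unless $t$ is bounding on
every $l_i$, that is, unless $t=s|_E$ for some $s\in\Spin(M)$. Such an $s$ is
unique, because $H^1(M)\to H^1(E)$ is injective.

By Alexander duality the meridians $m_i$ and $b_i$ generate $H_1(E)$. Thus
$s(c,e,e')=s|_E$ if and only if the two structures give the same signs to
these meridians. This says that $e,e'$ are special and that \eqref{parity}
holds. Therefore $T_{s|_E}=\tau(M,s)$, and \eqref{ext} becomes
\eqref{expansion}.

Lemma~\ref{unique} for $M$ now gives \eqref{inverse}, whose right hand side is
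invariant by (T1).
\end{pf}

Inserting $l_i$ is a geometric form of the involution $c_i\mapsto\psi-c_i$,
which is used in \cite{KM} to discard non-characteristic sublinks.

\head{Gluing properties}

\begin{theorem}\label{gluing}
Let $M$, $M_1$, $M_2$ and $k$ be as in {\rm(T2)}. For all
$s_1\in\Spin(M_1)$ and $s_2\in\Spin(M_2)$,
\begin{equation}\label{glu}
\sum_{s|_{M_1}=s_1,\ s|_{M_2}=s_2}\tau(M,s)=k\,\tau(M_2,s_2)\,\tau(M_1,s_1).
\end{equation}
The sum is empty if $s_1$ and $s_2$ differ on the gluing surface. It has
exactly one term if they agree there and the surface is connected.
\end{theorem}

\begin{pf}
Expand the three operators in (T2) by \eqref{expansion}. The two sides of
\eqref{glu} are the coefficients of
$\eps_{s_1}(\gamma_1)\eps_{s_2}(\gamma_2)$. They are equal by
Lemma~\ref{unique} for $M_1\sqcup M_2$. The count of terms is the
Mayer--Vietoris sequence of the frame bundles.
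\end{pf}

\head{Vector spaces of spin surfaces}

Put $\tau^\sigma=\tau(\Sigma\times[0,1],\sigma)$, and let
$V_{(\Sigma,\sigma)}$ be its image. These spaces are multiplicative under
disjoint union.

\begin{corollary}\label{split}
We have $V_\Sigma=\bigoplus_\sigma V_{(\Sigma,\sigma)}$, and the $\tau^\sigma$
are the projectors of this decomposition. With $s_\pm=s|_{\partial_\pm M}$,
the operator $\tau(M,s)$ maps $V_{(\partial_-M,s_-)}$ to
$V_{(\partial_+M,s_+)}$ and vanishes on the other summands. Moreover
$\tau(M)=\sum_s\tau(M,s)$, and $V_{(-\Sigma,\sigma)}$ is dual to
$V_{(\Sigma,\sigma)}$.
\end{corollary}

\begin{pf}
The formula for $\tau(M)$ is \eqref{expansion} with $\gamma=\emptyset$. For the
cylinder it reads $\sum_\sigma\tau^\sigma=\mathrm{id}$. By
Theorem~\ref{gluing}, $\tau(M,s)\tau^\sigma=0$ for $\sigma\ne s_-$ and
$\tau^\sigma\tau(M,s)=0$ for $\sigma\ne s_+$. In particular
$\tau^\sigma\tau^{\sigma'}=0$ for $\sigma\ne\sigma'$. This proves the first two
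assertions. Applied to the perfect pairing in (T3), they show that
$V_{(\Sigma,\sigma)}$ pairs trivially with $V_{(-\Sigma,\sigma')}$ for
$\sigma\ne\sigma'$, which gives the last one.
\end{pf}

Theorems \ref{main} and \ref{gluing} and Corollary \ref{split} say that the
spaces $V_{(\Sigma,\sigma)}$ and the operators $\tau(M,s)$ form a spin TQFT in
the sense of \cite{B}, refining the standard one.

\medskip
{\bf Remark:} Let $M$ contain a coloured 3-valent ribbon graph $\Gamma$, which
may end at punctures of the bases. Formula \eqref{tau} and (T1)--(T3) hold in
this generality \cite{T}. Include $\Gamma$ in the graph whose exterior is $E$,
and put $\tau(M,\Gamma,s)=T_{s|_E}$ for $s\in\Spin(M\setminus\Gamma)$. The
proofs above then apply with $M\setminus\Gamma$ in place of $M$. If the colours
of $\Gamma$ are even, only spin structures of $M$ contribute. We note two
consequences.

First, $V_\Sigma$ is spanned by the vectors of handlebodies with coloured
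spines. Hence $V_{(\Sigma,\sigma)}$ is spanned by the refined vectors of these
handlebodies, and the theory is non-degenerate.

Second, let connected $M_1$ and $M_2$ be glued along two components, and let a
$\psi$-coloured knot $\delta$ cross each of them once. Matching $s_1,s_2$ have
two extensions $s^\pm$, with $\eps_{s^\pm}(\delta)=\pm1$. Comparing
coefficients in the gluing law for $\gamma_1\cup\gamma_2\cup\delta$ gives
\[
\tau(M,s^+)-\tau(M,s^-)=
k\,\tau(M_2,\delta\cap M_2,s_2)\,\tau(M_1,\delta\cap M_1,s_1).
\]
With \eqref{glu} this determines each term separately, as in
\cite[Lemma 5]{B}.

\head{Projectors and dimensions}

Let $\Sigma$ be connected of genus $g$. Represent each non-zero
$x\in H_1(\Sigma)$ by a non-separating simple closed curve $\gamma_x$, and put
$\gamma_0=\emptyset$ and $W_x=\tau(\Sigma\times[0,1],\gamma_x)$.
Theorem~\ref{main} gives the projectors explicitly:
\begin{equation}\label{proj}
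\tau^\sigma=\frac1{4^g}\sum_x(-1)^{q_\sigma(x)}W_x,\qquad
W_x=\sum_\sigma(-1)^{q_\sigma(x)}\tau^\sigma .
\end{equation}
Recall that $\Arf(\sigma)=\sum_iq_\sigma(a_i)q_\sigma(b_i)$.

\begin{theorem}\label{dim}
For a connected spin surface $(\Sigma,\sigma)$ of genus $g$,
\[
\dim V_{(\Sigma,\sigma)}=\frac1{4^g}\Big[\dim V_\Sigma+
(r/2)^{g-1}\big((-1)^{\Arf(\sigma)}2^g-1\big)\Big].
\]
\end{theorem}

\begin{pf}
The case $g=0$ is trivial, so let $g\ge1$. The image of $\tau^\sigma$ lies in
the span of the colourings with $e_1\equiv q_\sigma(b_1)\pmod2$. By
\eqref{proj} and Corollary~\ref{split}, $W_{b_1}$ is therefore the diagonal
operator $(-1)^{e_1}$. Use (T4), the identity $(-1)^iR_{ia}=R_{i,\psi-a}$ and
the orthogonality of $R$:
\[
\tr W_{b_1}=\sum_aR_{0a}^{2-2g}\sum_iR_{ia}R_{i,\psi-a}
=R_{0,\psi/2}^{2-2g}=(r/2)^{g-1}.
\]
For $x\ne0$, some orientation preserving homeomorphism of $\Sigma$ takes $b_1$
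to $\gamma_x$. By (T1)--(T3), the operator $U$ of its mapping cylinder is
invertible and satisfies $W_xU=UW_{b_1}$. (The anomalies here equal one, as
the empty link shows.) So $\tr W_x=(r/2)^{g-1}$ for all $x\ne0$, while
$W_0=\mathrm{id}$. Now take the trace of $\tau^\sigma$ in \eqref{proj}. The
sum $\sum_x(-1)^{q_\sigma(x)}$ is a product over the $g$ handles of the
factors $2(-1)^{q_\sigma(a_i)q_\sigma(b_i)}$, so it equals
$(-1)^{\Arf(\sigma)}2^g$.
\end{pf}

{\bf Remark:} Formula \eqref{proj} replaces the matrix for $\tau^\sigma$
displayed in section 3.3 of the preprint \cite{B}, where $W_{a_i}$ acts by
$e_i\mapsto\psi-e_i$ with coefficient one. That matrix needs a correction. For
$r=4$, $g=2$, $q_\sigma(a_i)=0$ and $q_\sigma(b_i)=1$ its trace is $2$, whereas
the dimension formula, here and in \cite{B}, gives $1$.

\section{Refined Turaev--Viro TQFT}

In this section we recall the refined state sum of \cite{B} and express it
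through the operators of section 3.

\subsection{Standard model}

The Turaev--Viro space $V(\Sigma)$ of a parametrized surface has a basis
indexed by pairs $(e,f)$ of colourings, which identifies it with
$V_\Sigma\otimes V_{-\Sigma}$. The theorem of Beliakova and Durhuus \cite{BD}
states that, in these bases, the state sum of any parametrized cobordism $N$
is
\begin{equation}\label{BD}
Z(N)_{ef,e'f'}=\tau(N)_{ee'}\,\tau(-N)_{f'f}.
\end{equation}
Here $-N$ is read as a cobordism from $\partial_+N$ to $\partial_-N$. It is
presented by the mirror image of a presentation of $N$. Reversing the third
vector of a frame identifies $\Spin(N)$ with $\Spin(-N)$ and preserves the
signs $\eps_s$.

\subsection{Refined model}

\head{Definition and product formula}

Let $M$ be connected, $s\in\Spin(M)$ and $h\in H^1(M)$. Let $E$ be the exterior
used in the proof of Theorem~\ref{main}. Count its $m$ tori as part of the
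bottom base, and parametrize them by the tubular neighbourhoods of the framed
knots $L_i$. The state sum of $E$ then has entries
$Z(E)_{ef,(e'a)(f'b)}$, where $a,b\in I^m$.

The refined operator of \cite[section 4.2]{B} is obtained by filling the tori
of this unrefined state sum with refined solid tori. For
$\alpha,\beta=\pm1$, the vectors of the latter are
\[
Z^{\alpha\beta}_{jl}=\tfrac14\,(\delta_{j,0}+\alpha\,\delta_{j,\psi})
(\delta_{l,0}+\beta\,\delta_{l,\psi}).
\]
Let $S_{ij}$ be $\omega^{-1}$ times the invariant of the $(i,j)$-coloured Hopf
link, and put $\alpha_i=\eps_s(m_i)$, $\beta_i=\eps_{s+h}(m_i)$. The definition
reads
\begin{equation}\label{Zdef}
Z(M,s,h)_{ef,e'f'}=\sum_{a,b\in I^m}Z(E)_{ef,(e'a)(f'b)}
\prod_{i=1}^m\,\sum_{j,l\in I}S_{a_ij}\,S_{b_il}\,Z^{\alpha_i\beta_i}_{jl},
\end{equation}
where $e,e'$ are special for $s$ and $f,f'$ are special for $s+h$. As before,
the other entries are zero, and disconnected cobordisms are treated by tensor
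products.

\begin{theorem}\label{product}
For every parametrized cobordism $(M,s,h)$,
\[
Z(M,s,h)_{ef,e'f'}=\tau(M,s)_{ee'}\,\tau(-M,s+h)_{f'f}.
\]
In particular, $Z(M,s,h)$ is a topological invariant.
\end{theorem}

\begin{pf}
We have $S_{j0}=\omega^{-1}\omega_j^2$, and $S_{j\psi}=(-1)^jS_{j0}$ by
\eqref{cross}. Hence $u^\alpha_j=\frac12(S_{j0}+\alpha S_{j\psi})$ equals
$\omega^{-1}\omega_j^2$ if $(-1)^j=\alpha$, and zero otherwise. By \eqref{BD}
for $N=E$, the sum \eqref{Zdef} factors as
\[
\Big(\sum_a\tau(E)_{e,(e'a)}\prod_iu^{\alpha_i}_{a_i}\Big)
\Big(\sum_b\tau(-E)_{(f'b),f}\prod_iu^{\beta_i}_{b_i}\Big).
\]
Filling the bases of $E$ gives $S^3$. So \eqref{tau} applies with the empty
surgery link:
\[
\tau(E)_{e,(e'a)}=\omega^{-1+\chi(\partial_+M)/2}\,\omega_e\omega_{e'}\,
\langle L_a\cup G_e^+\cup G_{e'}^-\rangle .
\]
By the definition of $\tau(M,s)$, the first factor is thus
$\kappa^{-\sgn L}\tau(M,s)_{ee'}$. Tori do not change the Euler
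characteristic, and the mirror image of $L$ has the opposite signature. So the
second factor is $\kappa^{\sgn L}\tau(-M,s+h)_{f'f}$. Invariance follows from
Theorem~\ref{main}.
\end{pf}

For closed $M$ this product is Roberts' expression for his invariant \cite{R}.

\head{Gluing property and vector spaces}

For $\eta\in H^1(\Sigma)$, let $V_\Sigma(\sigma,\eta)$ be the image of
$Z(\Sigma\times[0,1],\sigma,\eta)$.

\begin{corollary}
The operators $Z(M,s,h)$ form an anomaly free TQFT on the spaces
$V_\Sigma(\sigma,\eta)$. In the situation of {\rm(T2)},
\[
\sum_{s,h}Z(M,s,h)=Z(M_2,s_2,h_2)\,Z(M_1,s_1,h_1),
\]
where $(s,h)$ runs over the pairs restricting to $(s_j,h_j)$ on $M_j$.
Moreover,
\[
V_\Sigma(\sigma,\eta)=V_{(\Sigma,\sigma)}\otimes V_{(-\Sigma,\sigma+\eta)},
\qquad V(\Sigma)=\bigoplus_{\sigma,\eta}V_\Sigma(\sigma,\eta),
\]
and $Z(M)$ is the sum of all the $Z(M,s,h)$.
\end{corollary}

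\begin{pf}
The map $(s,h)\mapsto(s,s+h)$ is a bijection onto the pairs of spin
structures, and it commutes with restriction. By Theorem~\ref{product}, each
assertion is therefore the tensor product of the corresponding assertion of
Theorem~\ref{gluing} or Corollary~\ref{split} for $M$ with its transpose for
$-M$. The two anomalies are $k$ and $k^{-1}$, since reflection reverses all
three signatures in (T2).
\end{pf}

\section{Concluding remarks}

Apart from the trace in Theorem~\ref{dim}, the argument used only one feature
of the category: a self-dual invertible object of dimension $1$ and twist
$-1$, whose double braiding defines the parity of a colour. For
$r\equiv2\pmod4$ the twist of $\psi$ is $+1$. The sign in Lemma~\ref{remove} is
then $(-1)^{\lk(\gamma,z(c))}$, and the proofs of Theorems~\ref{main}
and~\ref{gluing} give the refinement by classes $h\in H^1(M)$, with
$(-1)^{h(\gamma)}$ in place of $\eps_s(\gamma)$.

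As in \cite{B}, spin structures are taken here up to isomorphism, which is why
\eqref{glu} contains a sum. The theories of \cite{BM} and \cite{GR} fix
additional data on surfaces in order to remove that sum. We do not reprove
those versions.

\end{document}
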